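\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\begin{center}
{\Large Tsallis statistics and its cutoff at finite time scale separation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nonlinear Langevin equations with $\chi^2$-distributed friction are known to generate Tsallis statistics when the friction varies infinitely slowly. We determine their stationary density at any finite fluctuation rate $\Gamma$, up to constant factors that are uniform in the velocity and remain bounded as $\Gamma\to0$. The Tsallis law holds, with a proved error bound, up to an explicit velocity scale. Beyond that scale it is cut off, for a linear force by a factor with exponent proportional to $-\Gamma^{1/3}|u|^{4/3}$. We also find the tails generated by power-law and lognormal friction, and the flatness in the $q=3/2$ model of turbulent accelerations.
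\end{abstract}

\section{Introduction}

The distributions of nonextensive statistical mechanics \cite{tsallis} are averages of Boltzmann factors over a $\chi^2$-distributed inverse temperature \cite{wilk}. Beck \cite{beck1,beck2} built on this a dynamical model of turbulence, a Langevin equation whose friction is a sum of squared Ornstein--Uhlenbeck processes. His derivation assumes that the velocity equilibrates before the friction changes. The same assumption underlies superstatistics \cite{cohen} and the theory of its tails \cite{touchette}. Error estimates for it exist for certain maps \cite{penrose}. In the Langevin model, however, large velocities occur when the friction is weak, which is when equilibration is slowest.

For linear forces there are results without time scale separation. Friction that can become negative produces power laws \cite{saporta,bardet,cocconi}. The work closest to ours is that of Majda and Tong \cite{majda}. For nonnegative friction vanishing at a point, as in Beck's model, they bound the growth of high moments and conclude that the tail lies between an exponential and a Gaussian. Gupta and Klapp \cite{gupta} recently calculated the first four time-dependent moments when the friction contains a squared Brownian motion. To our knowledge neither the stationary tail nor the range of validity of the Tsallis law has been determined, even for a linear force. Here we obtain both, for nonlinear forces as well.

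Section 2 recalls the model and section 3 states the results. In section 4 we express the stationary distribution through a return probability, which is estimated in sections 5 and 6. Section 7 treats other friction laws. Sections 8 and 9 draw the consequences for turbulence.

\section{Tsallis statistics and slow fluctuations}

We take the model of \cite{beck2} with fluctuating friction and constant noise strength. After a choice of units it reads
\begin{align}
du&=-\beta V'(u)\,dt+\sqrt2\,dW, & V(u)&=\frac{|u|^{2\alpha}}{2\alpha},\label{u}\\
dX&=-\Gamma X\,dt+\sqrt{2\Gamma}\,dB, & \beta&=|X|^2 .\label{X}
\end{align}
Here $X\in\mathbb R^n$, and $W$ and $B$ are independent Brownian motions. Throughout, $n\ge1$ and $\alpha>1/2$. The stationary law $\mu$ of $X$ is the standard Gaussian, so $\beta$ is $\chi^2$-distributed for every $\Gamma$. We write $p_\Gamma(u)$ for the stationary density of $u$ and $P_\Gamma(v)$ for the stationary probability that $|u|>v$.

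Averaging the normalized Boltzmann factor $e^{-\beta V}$ over $\beta$ gives the result of \cite{beck1,beck2},
\begin{equation}
p_0(u)=\frac1{Z_q}\Big(1+\frac{|u|^{2\alpha}}{\alpha}\Big)^{-\frac1{q-1}},
\qquad q=1+\frac{2\alpha}{\alpha n+1}.\label{tsa}
\end{equation}
Its tail probability is
\begin{equation}
P_0(v)=\big\langle h(\beta^{1/2\alpha}v)\big\rangle\asymp(1+v)^{-\alpha n},
\qquad h(r)=\frac{\int_r^\infty e^{-V}}{\int_0^\infty e^{-V}} .\label{h}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides lies between two positive constants.

A rough argument suggests where (\ref{tsa}) fails. A large velocity $u$ requires $\beta\sim u^{-2\alpha}$ and takes a time $u^2$ to build up, while so small a value of $\beta$ lasts only for a time $\beta/\Gamma$. The two times agree at
\begin{equation}
u_*=\Gamma^{-\frac1{2\alpha+2}} .
\end{equation}

\section{Langevin equation with a finite fluctuation rate}

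Fix any $\Gamma_0>0$ and let $0<\Gamma\le\Gamma_0$. In sections 3, 5 and 6 the positive constants $c$, $C$ and those implied by $\asymp$ depend only on $\alpha$, $n$ and $\Gamma_0$. Define $S(v)$ for $v\ge0$ by $S(0)=0$ and the real root of the cubic equation
\begin{equation}
\frac{S'(v)^3}{n^2\Gamma}+\frac{S'(v)}{n}=v^{2\alpha-1}.\label{cubic}
\end{equation}
We will prove three statements.

\medskip\noindent
{\bf (A) The density.} For all $u$,
\begin{equation}
p_\Gamma(u)\asymp p_0(u)\Big(1+\frac{|u|}{u_*}\Big)^{\kappa}e^{-S(|u|)},
\qquad \kappa=1+\frac{n(4\alpha+1)}6 .\label{A}
\end{equation}

\noindent
{\bf (B) The error of the Tsallis law.} Put $z=\Gamma(1+v)^{2\alpha+2}$. For all $v\ge0$,
\begin{equation}
\Big|\frac{P_\Gamma(v)}{P_0(v)}-1\Big|\le Cz^{\nu},
\qquad \nu=\min\Big(1,\frac{\alpha n}{2\alpha+2}\Big).\label{B}
\end{equation}
Moreover $p_\Gamma(v)/p_0(v)\to1$ uniformly as $z\to0$.

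\medskip\noindent
{\bf (C) Crossover and moments.} As $\Gamma\to0$, the ratio $P_\Gamma(wu_*)/P_0(wu_*)$ has a positive limit for each $w>0$. Moments of order $0<m<\alpha n$ tend to their Tsallis values. For $m>\alpha n$ there is a constant $0<K_m<\infty$ such that
\begin{equation}
\langle|u|^m\rangle=(K_m+o(1))\,\Gamma^{-\frac{m-\alpha n}{2\alpha+2}} .\label{C}
\end{equation}

\medskip
For $v/u_*\to\infty$, eq.~(\ref{cubic}) gives
\begin{equation}
S(v)=(1+o(1))\,\frac{3n^{2/3}}{2\alpha+2}\Big(\frac v{u_*}\Big)^{\frac{2\alpha+2}3}.
\end{equation}
Thus the Tsallis law is accurate for $1+|u|\ll u_*$ and overestimates the density by a diverging factor for $|u|\gg u_*$. At every $\Gamma>0$ all moments are finite.

From (\ref{h}) and (\ref{B}) we also get $\sup_v|P_\Gamma-P_0|\le C\Gamma^\nu$. This rate is optimal when $\alpha n\le2\alpha+2$. Indeed, if $v$ is a large fixed multiple of $u_*$, then (A) gives $P_0-P_\Gamma\ge P_0/2\asymp\Gamma^{\alpha n/(2\alpha+2)}$.

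For a linear force ($\alpha=1$) and fixed $\Gamma$, the root of (\ref{cubic}) is $S'=s_0-n\Gamma/(3s_0)+O(s_0^{-5})$ with $s_0=(n^2\Gamma v)^{1/3}$. Hence for $|u|\ge1$, with constants now depending on $\Gamma$,
\begin{equation}
p_\Gamma(u)\asymp|u|^{-n/6}\exp\Big\{-\frac34(n^2\Gamma)^{1/3}|u|^{4/3}
+\frac12(n\Gamma^2)^{1/3}|u|^{2/3}\Big\}.\label{lin}
\end{equation}

\section{Stationary tails and return probabilities}

For later use we allow in this section any friction $\beta=b(X)$ with $b$ locally H\"older continuous, positive almost everywhere and $\mu$-integrable. Standard facts on nondegenerate diffusions are taken from \cite{pinsky}.

Consider the process with the force reversed,
\begin{equation}
dU=+b(X)V'(U)\,dt+\sqrt2\,dW,\qquad U(0)=v>0,\quad X(0)=x .\label{dual}
\end{equation}
Let $\tau$ be the first time at which $U=0$, with $\tau=\infty$ if $U$ explodes first. Let $H(v,x)$ be the probability that $\tau<\infty$. We claim that there is a unique stationary law and that
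\begin{equation}
P_\Gamma(v)=\int H(v,x)\,d\mu(x),\qquad
\int b(x)H(v,x)\,d\mu(x)\le v^{-2\alpha}.\label{duality}
\end{equation}
The first relation is an instance of Siegmund duality \cite{siegmund}, in the pathwise form used for stationary environments \cite{sigman}. We include its proof.

Start (\ref{u}) from $u(0)=0$ with $X$ stationary. By Tanaka's formula,
\[
d|u|=-\beta V'(|u|)\,dt+\sqrt2\,d\tilde W+dK,
\]
where $\tilde W$ is a Brownian motion independent of $X$, and $K$ is nondecreasing and grows only when $u=0$. Fix a time $t_1$ and drive (\ref{dual}) by the reversed paths $X(t_1-t)$ and $\tilde W(t_1-t)-\tilde W(t_1)$. These have the same law as the original paths. The noise cancels in $Y(t)=|u(t_1-t)|-U(t)$.

Since $V'$ is increasing, $Y$ cannot increase while it is negative. So $Y(0)<0$ keeps $U$ positive up to time $t_1$. While $Y>0$ and $U>0$ we have $u\ne0$, so $K$ does not act and $Y$ cannot decrease. As $u(0)=0$, it follows that $Y(0)>0$ forces $\tau\le t_1$. Therefore
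\begin{equation}
\{|u(t_1)|>v\}\subset\{\tau\le t_1\}\subset\{|u(t_1)|\ge v\}.\label{incl}
\end{equation}
In particular
\[
\int b(x)\,{\rm Prob}_{v,x}(\tau\le t_1)\,d\mu\le v^{-2\alpha}\langle\beta(t_1)|u(t_1)|^{2\alpha}\rangle .
\]
The left side increases with $t_1$. It\^o's formula for $u^2$ shows that time averages of $\langle\beta|u|^{2\alpha}\rangle$ are at most 1. This proves the second relation in (\ref{duality}).

It follows that $\int H\,d\mu\to0$ as $v\to\infty$, so by (\ref{incl}) the laws of $u(t_1)$ are tight. The diffusion $(u,X)$ is nondegenerate and nonexplosive. It therefore has a unique stationary density $p(u,x)$, to which its law converges. Letting $t_1\to\infty$ in (\ref{incl}) gives the first relation.

Stationarity also says that the flux $p_\Gamma'(u)+V'(u)\int b(x)p(u,x)\,dx$ is constant, in the sense of distributions. It is odd in $u$ and hence zero. So $p_\Gamma$ is even, and
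\begin{equation}
0\le p_\Gamma(v')-p_\Gamma(v)\le\langle\beta\rangle V'(v)\qquad(0\le v'\le v).\label{mono}
\end{equation}

The function $H$ is positive, tends to 1 as $v\to0$, and is a classical solution of
\begin{equation}
\cA H=0,\qquad \cA=\partial_v^2+b(x)V'(v)\partial_v+\Gamma(\Delta_x-x\cdot\nabla_x).
\end{equation}
The process $U$ leaves every bounded interval in finite time, because its drift is nonnegative. We will use three comparison rules.

\begin{enumerate}
\item[(i)] If $\Psi\ge0$ and $\cA\Psi\le0$ for $v>v_0$, and $\Psi\ge1$ at $v=v_0$, then $H\le\Psi$ for $v\ge v_0$.
\item[(ii)] Suppose $\Psi$ is bounded below and $\cA\Psi\le0$ in a domain on which $v$ is bounded. If $\Psi\ge0$ on the boundary, then $\Psi\ge0$ inside.
\item[(iii)] Suppose $\cA\Psi>0$ in a domain and the positive part of $\Psi$ vanishes at infinity. If $\Psi\le H$ on the boundary, then $\Psi\le H$ inside.
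\end{enumerate}
The first two follow by stopping the supermartingale $\Psi(U,X)$. The third holds because $\Psi-H$ cannot have a positive interior maximum.

\section{The cutoff}

We return to $b=|x|^2$ and put
\[
\delta=u_*^{-2\alpha},\qquad v=u_*w,\qquad x=\sqrt\delta\,y,\qquad\rho=|y|^2 .
\]
With time in units of $u_*^2$ the generator becomes
\begin{equation}
\cA=\partial_w^2+\rho V'(w)\partial_w+\cL,\qquad \cL=\Delta_y-\delta y\cdot\nabla_y .
\end{equation}
On functions of $\rho$ one has $\cL=4\rho\,\partial_\rho^2+2(n-\delta\rho)\partial_\rho$. Eq.~(\ref{duality}) reads
\begin{equation}
P_\Gamma(u_*w)=\Big(\frac{\delta}{2\pi}\Big)^{n/2}T(w),\qquad
T(w)=\int H\,e^{-\delta\rho/2}\,dy .\label{T}
\end{equation}
The rate now enters only through the bounded parameter $\delta$, and we may include $\delta=0$. The drift is bounded on compact sets, uniformly in $\delta$. By Girsanov's theorem, the positivity of $H$ on compact sets and the locally uniform limit $H\to1$ as $w\to0$ are therefore uniform in $\delta$.

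Our plan is to enclose $H$ between two corrected WKB approximations. Let $s=dS/dw$. By (\ref{cubic}), $s(s^2+n\delta)=n^2V'(w)$. Thus $s$ is increasing and $s\asymp w^{(2\alpha-1)/3}$ for $w\ge1$. Write $D=w\partial_w$ at fixed $\rho$, and define
\[
\eta=\frac1{ws},\quad \theta=\frac{s^2}{2s^2+n\delta},\quad
\xi=\frac{s^2\rho}{n^2\theta},\quad
\ell=\frac{Ds}s=(2\alpha-1)\frac{1-\theta}{1+\theta}.
\]
For $w\ge1$ we have $c\le\theta\le1/2$, and $\eta\to0$ uniformly as $w\to\infty$. Also $\rho V'=s(1-\theta)\xi$ and
\[
D\eta=-(1+\ell)\eta,\qquad D\theta=2\ell\theta(1-2\theta),\qquad D\xi=4\theta\ell\xi .
\]
Let $O_k$ stand for any polynomial in $\xi$ of degree at most $k$ whose coefficients are smooth, hence bounded, functions of $(\theta,\eta)$ on the closure of their range. This class is preserved by $D$.

Consider
\begin{equation}
F=A(w)\exp\Big\{-S-\frac{s^2\rho}{2n}\Big\}=A(w)\,e^{-S-n\theta\xi/2},
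\end{equation}
where $A(1)=1$ and $\chi=DA/A$ will be fixed shortly. Put $J=\chi-n\theta\ell\xi$ and $\omega=(1-\theta)\xi-2$. As operators,
\[
F^{-1}\partial_wF=-s+w^{-1}(D+J),\qquad
F^{-1}\cL F=s^2\big[\cG-1+(1-\theta)\xi\big],
\]
where
\[
\cG=\frac1{n^2\theta}\big[4\xi\,\partial_\xi^2+2n(1-\xi)\partial_\xi\big].
\]
Hence $\cA(FQ)=s^2F\,MQ$ with
\begin{equation}
M=\cG+\eta\big[\omega(D+J)-\ell\big]+\eta^2(D+J)(D+J-1).\label{M}
\end{equation}

The Laguerre operator $\cG$ has an invariant gamma distribution, under which $\xi$ has mean 1 and second moment $1+2/n$. It is triangular on polynomials, with diagonal entries $-2j/(n\theta)$. So every $O_2$ of mean zero equals $\cG$ applied to some $O_2$. We choose $\chi$ so that $R=\omega J-\ell$ has mean zero, which gives
\[
\chi=\ell\;\frac{\theta\,[2n-(n+2)(1-\theta)]-1}{1+\theta}.
\]
Since $\theta=\frac12+O(s^{-2})$, this says $d\ln A/d\ln s=\frac n2-1+O(s^{-2})$. Therefore
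\begin{equation}
A\asymp s^{n/2-1}.\label{amp}
\end{equation}

The mean of $\omega$ is $-(1+\theta)$. We can thus choose $\pi_1,\pi_2$ of class $O_2$ with $\cG\pi_1=-R$ and $\cG\pi_2=(1+\ell)(1+\theta+\omega)-R$. Substitution in (\ref{M}) yields
\begin{align}
M(1+\eta\pi_1)&=\eta^2O_4,\label{m1}\\
M(\eta+\eta^2\pi_2)&=\eta^2(1+\ell)(1+\theta)+\eta^3O_4,\label{m2}\\
M(\eta^2\xi^4)&=\eta^2\,\cG\xi^4+\eta^3\xi^4\,(R+O_1+\eta O_2).\label{m3}
\end{align}
The coefficient of $\xi^2$ in $R$ is $-n\theta(1-\theta)\ell\le-c$. For small $\eta$ the last bracket in (\ref{m3}) is therefore bounded above on all of $\xi\ge0$. Since $\cG\xi^4\le C-c\xi^4$, we obtain $M(\eta^2\xi^4)\le\eta^2(C-c\xi^4)$ for large $w$. By (\ref{m2}), a large constant $C_1$ then makes
\[
Z=\eta^2\xi^4-C_1(\eta+\eta^2\pi_2)
\]
satisfy $MZ\le-c\eta^2(1+\xi^4)$ for large $w$.

Now set $Q_\pm=1+\eta\pi_1\pm NZ$. Choosing first $N$ and then $w_0$ large, we have for $w\ge w_0$ and all $\xi\ge0$
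\begin{equation}
MQ_+\le-\eta^2,\qquad MQ_-\ge\eta^2,\qquad
\big|Q_\pm-(1\pm N\eta^2\xi^4)\big|\le\tfrac12(1+N\eta^2\xi^4),\label{Q}
\end{equation}
and $Q_-\ge1/2$ for $\xi\le1$. The first two inequalities use (\ref{m1}). The third uses $|\pi_j|\le C(1+\xi^2)$ and $C\eta\xi^2\le\frac14+C^2\eta^2\xi^4$.

By (\ref{Q}), $Q_-$ is at most $3/2$ and is negative when $N\eta^2\xi^4>3$. So the positive part of $FQ_-$ vanishes at infinity, and at $w=w_0$ it is supported on a bounded set. Rule (iii) gives $H\ge cFQ_-$ for $w\ge w_0$.

For the upper bound we add a boundary layer, since $FQ_+$ is small at $w=w_0$ for large $\rho$. Let $k=V'(w_0)/2$. As $s^3\le n^2V'$, we may assume that $k\ge1+s(w_0+2)^2/(2n)$. Put $t=w-w_0$ and $\Psi_1=\zeta(t)e^{-k\rho t}$, where $\zeta\ge0$ is smooth, equals 1 for $t\le1$ and vanishes for $t\ge2$. Then
\[
\cA\Psi_1\le(C\rho-k^2\rho^2)e^{-k\rho t}\quad(0\le t\le1),\qquad
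\cA\Psi_1\le C(1+\rho^2)e^{-k\rho}\quad(1\le t\le2).
\]
In both cases $\cA\Psi_1\le CF$, because $F\ge ce^{-(k-1)\rho}$ for $0\le t\le2$. On the other hand $\cA(FQ_+)\le-F/w^2$. So rule (i) applies to $\Psi_1+C_2FQ_+$ with $C_2$ large.

We conclude that for $w\ge w_1:=w_0+2$
\begin{equation}
cF\,{\bf 1}_{\{\xi\le1\}}\le H\le CF\,(1+\xi^4).\label{far}
\end{equation}
Since $\xi\asymp s^2|y|^2$, integration over $y$ and (\ref{amp}) give
\begin{equation}
T(w)\asymp s^{-n/2-1}e^{-S}\qquad(w\ge w_1).\label{Tfar}
\end{equation}
We take $w_0$ so large that also $w_1u_*\ge1$ and $\eta\le1/2$ for $w\ge w_1$.

\section{The Tsallis range and the crossover}

For $w\le w_1$ we compare $H$ with its frozen-friction value $h(r)$, where $r=\rho^{1/2\alpha}w$. For any function $f(r)$ and fixed $j$,
\begin{align}
(\partial_w^2+\rho V'(w)\partial_w)f&=\rho^{1/\alpha}\big(f''+V'(r)f'\big),\label{n1}\\
|\cL(\rho^{-j}f)|&\le C(\rho^{-1}+\delta)\rho^{-j}\big(|f|+r|f'|+r^2|f''|\big).\label{n2}
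\end{align}
The right side of (\ref{n1}) vanishes for $f=h$. For $g(r)=(L^2+r^2)^{-\alpha n}$, with $L$ a sufficiently large constant,
\begin{equation}
g''+V'g'=\frac{2\alpha n\,g}{L^2+r^2}\Big[\frac{2(\alpha n+1)r^2}{L^2+r^2}-1-r^{2\alpha}\Big]
\le-c(1+r)^{2\alpha-2}g .\label{g}
\end{equation}
The function $g_1=g-g(0)h$ has the same left side in (\ref{g}). It vanishes at $0$ and $\infty$ and cannot have a negative minimum. Hence $0\le g_1\le C\min(r,r^{-2\alpha n})$.

On the domain $\Omega=\{0<w<w_1,\ \rho>\rho_1\}$, with $\rho_1\ge1$, consider
\[
G=(\rho^{-1}+\delta)\rho^{-1/\alpha}g_1(r)+\rho^{-n}g(r).
\]
There $1+r\le C\rho^{1/2\alpha}$, so that $\rho^{1/\alpha}(1+r)^{2\alpha-2}\ge c\rho^{\min(1,1/\alpha)}$. For $f=g$ and $f=g_1$ the last bracket in (\ref{n2}) is at most $Cg$. If $\rho_1$ is large, the negative terms from (\ref{n1}) therefore dominate those from (\ref{n2}), and
\[
\cA G\le-c(\rho^{-1}+\delta)(1+r)^{2\alpha-2}g\le-c\,|\cA h| .
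\]
The last step uses $\cA h=\cL h$ and the rapid decay of $h$ and its derivatives.

On the boundary of $\Omega$ we have $|H-h|\le CG$. At $w=0$ the difference is zero. At $\rho=\rho_1$ it is at most 1, while $G\ge c$. At $w=w_1$ it is at most $Ce^{-c\rho}$, by (\ref{far}). Rule (ii), applied to $CG\pm(H-h)$, gives
\begin{equation}
|H-h|\le CG\quad\mbox{in }\Omega.\label{near}
\end{equation}

\medskip\noindent
{\em The tail probability.} Let $\bar T$ be the integral in (\ref{T}) with $h$ in place of $H$, so that $P_\Gamma/P_0=T/\bar T$. With $\Lambda=1/(\delta+w^{2\alpha})$ one has $\bar T\asymp\Lambda^{n/2}$ and $\Lambda^{-1-1/\alpha}\asymp z$. For $w\le w_1$ we have $\Lambda\ge c$, and (\ref{near}) yields
\[
|T-\bar T|\le C+C\int_1^\infty\rho^{\frac n2-2-\frac1\alpha}\,e^{-\delta\rho/4}\,g_1(\rho^{1/2\alpha}w)\,d\rho .
\]
If $\alpha n<2\alpha+2$ the integral is bounded. If $\alpha n=2\alpha+2$ it is at most $2\alpha\int_0^\infty g_1\,dr/r<\infty$. Otherwise it is at most $C\Lambda^{n/2-1-1/\alpha}$. Dividing by $\bar T$ proves (\ref{B}) for $w\le w_1$. For $w\ge w_1$ we have $z\ge c$, and $T\le C\bar T$ by (\ref{Tfar}), so (\ref{B}) holds there too.

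These estimates also show that
\begin{equation}
P_\Gamma\le CP_0\ \mbox{ everywhere},\qquad P_\Gamma\asymp P_0\ \mbox{ for }w\le2w_1 .\label{comp}
\end{equation}
For the lower bound use (\ref{B}) when $\Lambda$ is large, and $T(w)\ge T(2w_1)\ge c$ when it is not.

\medskip\noindent
{\em The density.} Since $p_\Gamma$ is monotone, any step $d>0$ gives
\begin{equation}
\frac{P_\Gamma(v)-P_\Gamma(v+d)}{2d}\le p_\Gamma(v)\le\frac{P_\Gamma(v-d)-P_\Gamma(v)}{2d},\label{diff}
\end{equation}
where the upper bound requires $d\le v$.

For $w\ge2w_1$ take $d=u_*/s(w)$ on the right and $d=C_3u_*/s(w)$ on the left. As $s$ is increasing, (\ref{Tfar}) gives $P_\Gamma(v-d)\le CP_\Gamma(v)$ and $P_\Gamma(v+d)\le Ce^{-C_3}P_\Gamma(v)$ respectively. With $C_3$ large we obtain
\[
p_\Gamma(v)\asymp\delta^{n/2}u_*^{-1}s^{-n/2}e^{-S}.
\]
In this range $p_0(v)\asymp\delta^{n/2}u_*^{-1}w^{-\alpha n-1}$ and $w^{\alpha n+1}s^{-n/2}\asymp w^\kappa$, which proves (\ref{A}).

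For $1\le v\le2w_1u_*$ take $d=v/2$ on the right and $d=C_3v$ on the left. Then (\ref{comp}) gives $p_\Gamma\asymp p_0$, and (\ref{mono}) extends this to $v\le1$. As $S$ is bounded for $w\le2w_1$, the proof of (A) is complete.

Next fix a small $\epsilon>0$ and take $d=\epsilon(1+v)$. For $v\ge2\epsilon$, eqs.~(\ref{B}) and (\ref{diff}) give $p_\Gamma/p_0=1+O(\epsilon+z^\nu/\epsilon)$. For $v<2\epsilon$, eq.~(\ref{mono}) adds an error $O(\epsilon^{2\alpha-1})$. Letting $z\to0$ and then $\epsilon\to0$ completes (B).

\medskip\noindent
{\em The crossover.} By interior Schauder estimates, every sequence $\delta\to0$ has a subsequence along which $H$ converges locally in $C^2$. The limit is a bounded solution of the equation with $\delta=0$. It has boundary value 1 at $w=0$, and by (\ref{far}) it tends to zero uniformly as $w\to\infty$. Stopping the process when it leaves $0<w<w_2$, and letting $w_2\to\infty$, identifies the limit as the return probability for $\delta=0$. Hence the whole family converges.

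The bounds (\ref{far}) and (\ref{near}) are integrable in $y$, so $T(w)$ converges to a positive limit. So does $\bar T(w)$. Finally,
\[
\langle|u|^m\rangle=(2\pi)^{-n/2}\,u_*^{m-\alpha n}\int_0^\infty mw^{m-1}T(w)\,dw,
\qquad T(w)\le Cw^{-\alpha n}e^{-cw}.
\]
Dominated convergence gives (\ref{C}) for $m>\alpha n$. For $m<\alpha n$ it applies in the variable $v$, by (\ref{B}) and (\ref{comp}). This proves (C).

\section{Other fluctuating friction forces}

The cutoff is not special to the $\chi^2$ distribution. Let $\beta=b(X)$ be as in section 4. We return to the variables $v,x$ and let constants depend on $b$ and $\Gamma$. Define the ground state energy
\[
E(k)=\inf\Big\{\int\big(\Gamma|\nabla\phi|^2+kb\,\phi^2\big)d\mu:\ \int\phi^2d\mu=1\Big\}.
\]
It is concave and nondecreasing, with $E(0)=0$. It is positive for $k>0$, because $H^1(\mu)$ embeds compactly in $L^2(\mu)$. So $E(k)/k$ is nonincreasing, and the equation
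\begin{equation}
S'(v)^2=E\big(S'(v)V'(v)\big),\qquad S(0)=0,\label{eik}
\end{equation}
has a unique positive root $S'(v)$, which is nondecreasing in $v$. For $b=|x|^2$ the ground state is Gaussian and $E^2/(n^2\Gamma)+E/n=k$, so (\ref{eik}) reduces to (\ref{cubic}).

\medskip\noindent
{\bf (D) General friction.} For every such $b$,
\begin{equation}
P_\Gamma(v)\le C\,(1+S(v))^{1/2}\,e^{-S(v)}.\label{D}
\end{equation}
In particular the tail always decays at least exponentially. Let $a>0$. For $b=|x|^a$, as $v\to\infty$,
\begin{equation}
-\ln P_\Gamma(v)=(1+o(1))\,\frac{a+1}{a+2\alpha}\,\big(e_a^{a+2}\,\Gamma^a\big)^{\frac1{2a+2}}\;v^{\frac{a+2\alpha}{a+1}},\label{pow}
\end{equation}
where $e_a$ is the lowest eigenvalue of $-\Delta+|y|^a$ on $\mathbb R^n$. For lognormal friction, $n=1$ and $b=e^{ax}$,
\begin{equation}
-\ln P_\Gamma(v)=(1+o(1))\,\frac{(2\alpha-1)\sqrt\Gamma}{2a}\;v\ln v .\label{logn}
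\end{equation}

\medskip
The examples $\alpha=n=1$, $a=1,2,4$, which are placed between exponential and Gaussian in \cite{majda}, thus have the exact tail exponents $3/2$, $4/3$ and $6/5$.

We prove (\ref{D}) by a weighted estimate of Agmon type \cite{agmon}. Let $f(v)\ge0$ be Lipschitz with compact support in $(0,\infty)$. Multiply $\cA H=0$ by $f^2H$ and integrate by parts. After dropping the nonnegative terms $(\partial_v(fH))^2$ and $\frac12bV''f^2H^2$ one is left with
\begin{equation}
\iint\Big[\Gamma f^2|\nabla_xH|^2+\big(bV'ff'-f'^2\big)H^2\Big]d\mu\,dv\le0 .\label{agm}
\end{equation}
To justify the integration in $x$, insert a cutoff $\zeta(x)^2$. Its error term $\Gamma f^2|\nabla\zeta|^2H^2$ disappears as $\zeta\to1$, and the other terms pass to the limit by Fatou's lemma and dominated convergence.

Fix $v_1>1$ and $0<\epsilon<1$. Let $f$ rise linearly from 0 to 1 on $[\frac12,1]$ and solve $f'=(1-\epsilon)S'f$ on $[1,v_1]$. Let it be constant on $[v_1,L]$ and fall linearly to 0 on $[L,2L]$. The first interval contributes at least $-2$ to (\ref{agm}), and the third at least 0. The negative part of the fourth vanishes as $L\to\infty$, since $V'\int bH^2d\mu\le1/v$ by (\ref{duality}).

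On the second interval, concavity gives $E((1-\epsilon)S'V')\ge(1-\epsilon)S'^2$. Also $\int H^2d\mu\ge P_\Gamma(v_1)^2$ there. Hence
\[
2\ge\epsilon(1-\epsilon)P_\Gamma(v_1)^2\int_1^{v_1}S'^2f^2\,dv
\ge\frac{\epsilon}2\,S'(1)\,P_\Gamma(v_1)^2\big(f(v_1)^2-1\big).
\]
For large $v_1$ the choice $\epsilon=1/S(v_1)$ gives (\ref{D}).

In the two special cases, let $\bar S(v)$ be the right side of (\ref{pow}) or (\ref{logn}) without the factor $1+o(1)$. The operator defining $E(k)$ is unitarily equivalent to $\Gamma(-\Delta+|x|^2/4-n/2)+kb$ on $L^2(dx)$. For $b=|x|^a$, dropping $|x|^2/4$ and scaling gives
\[
E(k)\ge e_a\Gamma^{\frac a{a+2}}k^{\frac2{a+2}}-n\Gamma/2 .
\]
For $b=e^{ax}$, dropping $-\Delta$ gives $E(k)\ge(1-o(1))\,\Gamma(\ln k)^2/(4a^2)$. In both cases (\ref{eik}) implies $S'\ge(1-o(1))\bar S'$, so (\ref{D}) supplies the required upper bounds on $P_\Gamma$.

For the lower bounds fix $t>1$. If $b=|x|^a$, let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta+|y|^a$ on a ball $|y|<L$, with $L$ so large that its eigenvalue $e$ is less than $te_a$. Define $\lambda(v)$ by $\Gamma\lambda^{-2}=\bar S'^2/e_a$. Then also $\lambda^aV'=\bar S'/e_a$. For $\Psi=e^{-t\bar S}\phi(x/\lambda)^t$ on $|x|<L\lambda(v)$ one finds
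\[
\cA\Psi=\frac t{e_a}\,\bar S'^2e^{-t\bar S}\phi^{t-2}
\Big[(te_a-e)\phi^2+(t-1)|\nabla\phi|^2+O\Big(\frac1{v\bar S'}+\frac1{\bar S'^2}\Big)\Big].
\]
The error is uniform because $\phi$ is $C^2$ on the closed ball. By Hopf's lemma $\phi$ and $\nabla\phi$ have no common zero, so $\cA\Psi>0$ for large $v$.

If $b=e^{ax}$, put $y=x+a^{-1}\ln V'(v)$ and take $\Psi=e^{-t\bar S+x^2/4}\cos^2y$ on $|y|<\pi/2$. There $bV'=e^{ay}$ is bounded and $\Gamma x^2/4=(1+o(1))\bar S'^2$. So for large $v$
\[
\cA\Psi=e^{-t\bar S+x^2/4}\big[(t^2-1+o(1))\,\bar S'^2\cos^2y+2\Gamma\sin^2y+o(1)\big]>0 .
\]

In both cases $\Psi$ vanishes on the sides of its domain and at infinity. Rule (iii) gives $H\ge c\Psi$ for large $v$. Integrating over $x$ we get $\ln P_\Gamma\ge-t\bar S-O(\ln^2v)$, and $t\to1$ completes the proof of (D).

\section{Application to turbulent flows}

In \cite{beck2} the acceleration of a test particle is modeled by $n=3$ and $\alpha=1$, that is $q=3/2$. For these values $u_*=\Gamma^{-1/4}$, and $\sup_v|P_\Gamma-P_0|$ is of exact order $\Gamma^{3/4}$. The Tsallis law thus describes the bulk well, but its range grows slowly: one more decade in $u$ requires four more decades of time scale separation.

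The Tsallis law with $q=3/2$ has infinite flatness. At finite $\Gamma$ the flatness is finite, and we can calculate its leading term. Given the past of $\beta$, the stationary $u$ is Gaussian with variance $2\int_0^\infty\exp(-2\int_0^t\beta)\,dt$, where time runs backwards. Square this expression and use the Markov property and reversibility of $X$. In the variables of section 5 the result is
\[
\langle u^4\rangle=24\,u_*^4\Big(\frac\delta{2\pi}\Big)^{3/2}
\int_0^\infty\!\!\int_0^\infty\!\!\int\psi_4(t,y)\,\psi_2(t',y)\,e^{-\delta\rho/2}\,dy\,dt\,dt',
\]
where $\psi_k(t,y)$ is the average of $\exp(-k\int_0^t\rho)$ over paths starting at $y$. As in \cite{gupta}, the Feynman--Kac equation is solved by a Gaussian,
\[
\psi_k=\exp\Big\{-a_k(t)\rho-6\int_0^ta_k\Big\},\qquad
\dot a_k=k-2\delta a_k-4a_k^2,\quad a_k(0)=0 .
\]
For $\delta\le1$ we have $a_k\ge c\min(t,1)$, so the $y$-integral is at most $C(t+t')^{-3/2}e^{-c(t+t')}$. We may therefore let $\delta\to0$ under the integral, where $a_k=\frac12\sqrt k\tanh(2\sqrt k\,t)$. By (C), $\langle u^2\rangle\to\langle1/\beta\rangle=1$. Taking the two hyperbolic tangents as integration variables, we arrive at
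\begin{equation}
\frac{\langle u^4\rangle}{\langle u^2\rangle^2}=\frac{K_4+o(1)}{\Gamma^{1/4}},\qquad
K_4=\frac34\int_0^1\!\!\int_0^1\frac{(1-x^2)^{-1/4}(1-y^2)^{-1/4}}{(x+y/\sqrt2)^{3/2}}\,dx\,dy .\label{flat}
\end{equation}

Without the numerator the integral equals $4\sqrt2\,[1+2^{-1/4}-(1+2^{-1/2})^{1/2}]\approx3.02$. The numerator is at least 1. By Chebyshev's integral inequality it raises the integral by at most the factor $(\int_0^1(1-x^2)^{-1/4}dx)^2<1.44$. Hence $2.2<K_4<3.3$.

\section{Comparison with experiments}

Mordant, Crawford and Bodenschatz \cite{mordant} measured an acceleration flatness of $55\pm8$ at $R_\lambda=690$. They rejected the Tsallis law because of its power-law tail and divergent fourth moment. Our results show that the underlying Langevin equation has neither feature at any $\Gamma>0$, so one may ask whether a finite rate repairs the model.

The leading term of (\ref{flat}) suggests that it does not. A flatness of 55 would need $\Gamma$ of order $10^{-5}$ or less. The correlation time $1/(2\Gamma)$ of $\beta$ would then exceed the relaxation time $1/\langle\beta\rangle$ by a factor above $10^5$. From the parameters reported in \cite{mordant}, the large-eddy time exceeds the Kolmogorov time by a factor of only about 175. This is an order-of-magnitude comparison, since we have not bounded the $o(1)$ term in (\ref{flat}).

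The same data are fitted by a stretched exponential with exponent about $0.4$, and are close to lognormal superstatistics \cite{beck3}. By (D), neither can be the asymptotic tail of (\ref{u}) for any friction $b(X)$ of the class considered and any $\Gamma>0$. Within this class they can only describe an intermediate range. Models in which the noise strength fluctuates, or in which $u$ acts back on $\beta$, are not covered by our results.

In summary, fluctuating friction generates Tsallis statistics for velocities small compared with $\Gamma^{-1/(2\alpha+2)}$ and not beyond. Eq.~(\ref{A}) describes the stationary density on both sides of this scale.

\end{document}
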